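\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{pb}{Problem}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Circle}{\mathbb{S}^{1}}
\newcommand{\Dq}{\mathcal{D}^{q}(\mathbb{S}^{1})}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sym}[1]{\mathcal{S}_{0}^{#1}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\jb}[1]{\langle#1\rangle}
\newcommand{\op}[1]{\mathbf{op}(#1)}

\begin{document}

\title[Conjugates of Fourier multipliers]{Smooth conjugation of Fourier multipliers by Sobolev diffeomorphisms of the circle: a short proof}
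\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{58D05, 35S05, 46E35}
\keywords{Diffeomorphism group of the circle, Fourier multiplier, Sobolev metrics of fractional order, difference quotient}

\begin{abstract}
We give a short proof of a theorem of Escher and Kolev: the conjugate of a Fourier multiplier of order $r\ge 1$ by an $H^{q}$ diffeomorphism of the circle depends smoothly on the diffeomorphism, as an operator from $H^{q}$ to $H^{q-r}$, whenever $q>3/2$ and $q\ge r$. We expand the conjugate in exponentials of the difference quotient of the diffeomorphism, which belongs to a Sobolev algebra on the cylinder. One linear estimate then allows the series to be differentiated term by term. The argument also covers the orders $0\le r<1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}
\label{sec:introduction}

Since the work of Arnold~\cite{Arn1966}, many equations of fluid mechanics have been recognized as geodesic equations of right-invariant metrics on diffeomorphism groups. Ebin and Marsden~\cite{EM1970} showed how to solve such an equation as an ODE on the manifold of diffeomorphisms of Sobolev class $H^{q}$. On the circle, this manifold is denoted by $\Dq$, and the metric is determined by its \emph{inertia operator} $A$, which is a non-local Fourier multiplier for the Sobolev metrics of fractional order. With $R_{\varphi}v:=v\circ\varphi$, the analytic core of the method is the following question.

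\begin{pb}
Let $A$ be a Fourier multiplier of order $r$. Is $A_{\varphi}:=R_{\varphi}AR_{\varphi}^{-1}$ a smooth function of $\varphi\in\Dq$, with values in $\LL(H^{q},H^{q-r})$?
\end{pb}

After a first case was treated in~\cite{EKW2012}, Escher and Kolev~\cite[Theorem~3.7]{EK2014} gave a positive answer for $r\ge1$, under a condition on the symbol. This is Theorem~\ref{thm:main} below. From it they derived the smoothness of the geodesic spray and the well-posedness of the Euler equation for the $H^{s}$ metrics, $s\ge1/2$.

Their proof has three parts. The derivatives of $A_{\varphi}$ at the identity are computed recursively, which produces a sequence of multilinear operators $A_{n}$. Each $A_{n}$ is shown to be bounded. Finally, these bounds are turned into smoothness on $\Dq$ by a density argument, which relies on local bounds and continuity properties of $R_{\varphi}$. The same scheme is followed on $\RR^{d}$ in~\cite{BEK2015}, in the survey~\cite{Kol2017}, which also records a formula for $A_{n}$ on the circle due to Cismas, and for pseudo-differential operators in~\cite{BBCEK2020}. A second approach~\cite{BBHM2022,BHM2020} rests on the perturbation theory of the bounded $\mathcal{H}^{\infty}$ calculus. It yields real analyticity, but applies to holomorphic functions of the Laplacian and not to general symbols.

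The proof given here needs none of the three parts, and no operator theory. For $\varphi=\id+u$, let $Qu(x,z):=(u(x)-u(x-z))/z$ and $D:=d/dx$. We show that, when $r<q$, we have locally in $\varphi$
\begin{equation}\label{eq:intro}
  A_{\varphi}=A+\sum_{t}T_{b_{t}}\big(e^{itQu}-1\big)\,D ,
\end{equation}
where $t$ runs through a lattice in $\RR$ and the $T_{b_{t}}$ are \emph{linear} maps which do not depend on $\varphi$. The key observation is that $Q$ sends $H^{q}(\Circle)$ into $H^{q-1/2}(\Circle\times\RR)$, and that this space is an algebra precisely when $q>3/2$. Each term of~\eqref{eq:intro} is therefore smooth in $u$. The exponentials grow polynomially in $t$ and the $T_{b_{t}}$ decay rapidly, so the sum is smooth as well. The case $r=q$ follows by factoring out one derivative. Besides the facts which make $A_{\varphi}$ well defined, we quote only the textbook product inequality~\eqref{eq:product}.

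\begin{rem}
The individual devices are classical. Writing $\varphi(x)-\varphi(y)$ as a multiple of $x-y$ is Kuranishi's trick for changing variables in pseudo-differential operators~\cite{Hor1971}. Expanding a function of a difference quotient into exponentials of polynomial growth is how Coifman, David and Meyer~\cite{CDM1983} treat Calder\'on-type kernels on $L^{2}$; see~\cite{Mat2019} for a use of this idea in the Muskat problem. Lemma~\ref{lem:Q} is a higher order form of the description of $H^{1/2}$ by difference quotients. We have not found their combination~\eqref{eq:intro} in the literature. We consider only the circle, and do not recover the higher dimensional results cited above.
\end{rem}

Section~\ref{sec:framework} introduces the algebra and contains the three estimates that we need. The theorem is proved in Section~\ref{sec:smoothness}. Section~\ref{sec:low-order} extends it to the orders $0\le r<1$, which were left open in~\cite[Remark~1.1]{EK2014}. A routine normalization of the symbol is carried out in Appendix~\ref{sec:multipliers}.

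\section{Analytic framework}
\label{sec:framework}

We fix $q>3/2$ and take $\Circle=\RR/2\pi\ZZ$; the length of the circle plays no role. We write
\begin{equation*}
  \jb{\xi}:=(1+\xi^{2})^{1/2},\qquad \jb{p,\eta}:=(1+p^{2}+\eta^{2})^{1/2}.
\end{equation*}
The space $H^{s}=H^{s}(\Circle)$ consists of the functions $v=\sum_{k}\hat v(k)e^{ikx}$ for which $\norm{v}_{H^{s}}^{2}:=\sum_{k}\jb{k}^{2s}\abs{\hat v(k)}^{2}$ is finite. The Fourier multiplier $\op{a}$ multiplies $\hat v(k)$ by $a(k)$. It has order $r$ if $\abs{a(k)}\lesssim\jb{k}^{r}$ on $\ZZ$.

An element of $\Dq$ lifts to a map $\varphi=\id+u$ of $\RR$, where $u\in H^{q}$ is real and $1+u_{x}>0$, and $u$ serves as a local coordinate. The operator $R_{\varphi}$ is an automorphism of $H^{q}$~\cite{IKT2013} and of $L^{2}$, hence of $H^{s}$ for $0\le s\le q$. This gives a meaning to $A_{\varphi}$. We need no information on how $R_{\varphi}$ depends on $\varphi$.

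Let $\BB:=H^{q-1/2}(\Circle\times\RR)$ be the space of functions
\begin{equation*}
  F(x,z)=\sum_{p\in\ZZ}\int_{\RR}\hat F(p,\eta)\,e^{i(px-\eta z)}\,d\eta
\end{equation*}
such that
\begin{equation*}
  \norm{F}_{\BB}^{2}:=\sum_{p\in\ZZ}\int_{\RR}\jb{p,\eta}^{2q-1}\abs{\hat F(p,\eta)}^{2}\,d\eta<\infty .
\end{equation*}
Since $q-1/2>1$, the Cauchy--Schwarz inequality shows that $\hat F$ is integrable and that $\norm{F}_{L^{\infty}}\lesssim\norm{F}_{\BB}$. Moreover,
\begin{equation}\label{eq:product}
  \norm{FG}_{\BB}\lesssim\norm{F}_{L^{\infty}}\norm{G}_{\BB}+\norm{F}_{\BB}\norm{G}_{L^{\infty}} .
\end{equation}
This is the usual product inequality in $H^{s}(\RR^{2})\cap L^{\infty}$, valid for $s\ge0$ \cite[Lemma~A.8]{Tao2006}. It passes to the cylinder because $\norm{\zeta(x)F}_{H^{q-1/2}(\RR^{2})}$ is an equivalent norm on $\BB$ for any $\zeta\in C_{c}^{\infty}(\RR)$ equal to $1$ on $[0,2\pi]$. In particular, $\BB$ is a Banach algebra, without unit.

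\begin{lem}\label{lem:Q}
The difference quotient
\begin{equation*}
  Qu(x,z):=\frac{u(x)-u(x-z)}{z}=\int_{0}^{1}u_{x}(x-\tau z)\,d\tau
\end{equation*}
defines a bounded linear map $Q:H^{q}\to\BB$.
\end{lem}

\begin{proof}
We have $Qu(x,z)=\sum_{p}i\hat u(p)\int_{0}^{p}e^{i(px-\eta z)}\,d\eta$. Hence
\begin{equation*}
  \norm{Qu}_{\BB}^{2}\le\sum_{p}\abs{p}\,\jb{p,p}^{2q-1}\abs{\hat u(p)}^{2}\lesssim\norm{u}_{H^{q}}^{2}.\qedhere
\end{equation*}
\end{proof}

\begin{lem}\label{lem:exp}
For $t\in\RR$, the map $E_{t}(u):=e^{itQu}-1$ is smooth from $H^{q}(\Circle,\RR)$ to $\BB$. There is an integer $m$ such that, for all $n\ge0$ and $R>0$, its $n$-th Fr\'echet derivative satisfies
\begin{equation*}
  \norm{\partial^{n}E_{t}(u)}\le C_{n,R}\,\jb{t}^{m+n},\qquad t\in\RR,\quad\norm{u}_{H^{q}}\le R .
\end{equation*}
\end{lem}

\begin{proof}
By Lemma~\ref{lem:Q} and the exponential series in $\BB$, the map $E_{t}$ is smooth and $\norm{E_{t}(u)}_{\BB}\le C_{R}$ for $\abs{t}\le1$. Now $E_{2t}=E_{t}^{2}+2E_{t}$, and $\abs{E_{t}(u)}\le2$ pointwise because $u$ is real. Thus~\eqref{eq:product} gives $\norm{E_{2t}(u)}_{\BB}\le2^{m}\norm{E_{t}(u)}_{\BB}$, with $m$ depending only on $q$. Iterating, we obtain the case $n=0$. The other cases follow from
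\begin{equation*}
  \partial^{n}E_{t}(u)(h_{1},\dotsc,h_{n})=(it)^{n}\big(1+E_{t}(u)\big)\,Qh_{1}\dotsm Qh_{n}.\qedhere
\end{equation*}
\end{proof}

Given a measurable function $b$ on $\RR$, $F\in\BB$ and $w\in H^{q-1}$, we set
\begin{equation}\label{eq:T}
  T_{b}(F)w:=\sum_{p,k\in\ZZ}\Big(\int_{\RR}\hat F(p,\eta)\,b(k+\eta)\,d\eta\Big)\hat w(k)\,e^{i(p+k)x}.
\end{equation}
If $b(\xi)=\int K(z)e^{-i\xi z}\,dz$ is the Fourier transform of some $K\in L^{1}(\RR)$, then Fubini's theorem gives
\begin{equation}\label{eq:T-kernel}
  T_{b}(F)w\,(x)=\int_{\RR}K(z)\,F(x,z)\,w(x-z)\,dz .
\end{equation}
So $T_{b}(F)$ is a convolution operator whose kernel has been multiplied by $F$.

\begin{lem}\label{lem:T}
Let $1/2<r<q$ and suppose that $\abs{b(\xi)}\le M\abs{\xi}^{r-1}$ for $\xi\ne0$. Then each Fourier coefficient in~\eqref{eq:T} converges absolutely, and
\begin{equation*}
  \norm{T_{b}(F)w}_{H^{q-r}}\le C_{q,r}\,M\,\norm{F}_{\BB}\norm{w}_{H^{q-1}} .
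\end{equation*}
\end{lem}

\begin{proof}
We first check that
\begin{equation}\label{eq:J}
  \int_{\RR}\abs{\kappa+\tau}^{2r-2}\jb{\tau}^{1-2q}\,d\tau\lesssim\jb{\kappa}^{2r-2},\qquad\kappa\in\RR .
\end{equation}
Where $\abs{\kappa+\tau}\le\jb{\kappa}/2$, we have $\jb{\tau}\ge\jb{\kappa}/2$. As $r>1/2$, this region contributes $O(\jb{\kappa}^{2r-2q})$. Elsewhere $1/2\le\abs{\kappa+\tau}/\jb{\kappa}\le2\jb{\tau}$, so the integrand is $O(\jb{\kappa}^{2r-2}\jb{\tau}^{2\max(r,1)-2q-1})$. Since $\max(r,1)<q$, this proves~\eqref{eq:J}.

Define $g(p)\ge0$ by $g(p)^{2}:=\int\jb{p,\eta}^{2q-1}\abs{\hat F(p,\eta)}^{2}\,d\eta$, so that $\norm{g}_{\ell^{2}}=\norm{F}_{\BB}$. The Cauchy--Schwarz inequality, the substitution $\eta=\jb{p}\tau$ and~\eqref{eq:J} with $\kappa=k/\jb{p}$ give
\begin{equation*}
  \int_{\RR}\abs{\hat F(p,\eta)}\,\abs{k+\eta}^{r-1}\,d\eta
  \lesssim g(p)\jb{p}^{r-q}\jb{\kappa}^{r-1}
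  =g(p)\jb{p}^{1-q}\jb{p,k}^{r-1}.
\end{equation*}
We also have
\begin{equation*}
  \jb{p+k}^{q-r}\jb{p,k}^{r-1}\lesssim\jb{p,k}^{q-1}\lesssim\jb{p}^{q-1}+\jb{k}^{q-1}.
\end{equation*}
Therefore the Fourier coefficients of $T_{b}(F)w$, multiplied by the weight $\jb{\cdot}^{q-r}$, are dominated by a constant times
\begin{equation*}
  M\Big(g*\abs{\hat w}+\big(\jb{\cdot}^{1-q}g\big)*\big(\jb{\cdot}^{q-1}\abs{\hat w}\big)\Big).
\end{equation*}
Since $\jb{\cdot}^{1-q}\in\ell^{2}$, we have $\norm{\hat w}_{\ell^{1}}\lesssim\norm{w}_{H^{q-1}}$ and $\norm{\jb{\cdot}^{1-q}g}_{\ell^{1}}\lesssim\norm{F}_{\BB}$. Young's inequality $\ell^{1}*\ell^{2}\subset\ell^{2}$ concludes the proof.
\end{proof}

\section{Smoothness of the conjugated operator}
\label{sec:smoothness}

We now state the theorem, with the hypotheses of~\cite[Theorem~3.7]{EK2014}.

\begin{thm}[Escher--Kolev]\label{thm:main}
Let $r\ge1$, $q>3/2$ and $q\ge r$. Let $a$ be a function on $\RR$ such that $A=\op{a}$ has order $r$, and put $f_{n}(\xi):=\xi^{n-1}a(\xi)$. Assume, for every $n\ge1$, that $f_{n}\in C^{n-1}(\RR)$, that $f_{n}^{(n-1)}$ is absolutely continuous, and that
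\begin{equation}\label{eq:hypothesis}
  \abs{f_{n}^{(n)}(\xi)}\le C_{n}\jb{\xi}^{r-1}\quad\text{almost everywhere}.
\end{equation}
Then $\varphi\mapsto A_{\varphi}$ is a smooth map from $\Dq$ to $\LL(H^{q},H^{q-r})$.
\end{thm}

It is convenient to work in the class $\Sym{r}$ of smooth functions on $\RR$ which vanish near $0$ and satisfy
\begin{equation}\label{eq:symbol}
  \abs{a^{(n)}(\xi)}\le C_{n}\abs{\xi}^{r-n},\qquad\xi\neq0,\quad n\ge0 .
\end{equation}
Up to a multiple of the identity, the operator of Theorem~\ref{thm:main} has a symbol in this class (Lemma~\ref{lem:symbol}).

The idea of the proof is that conjugation by $\varphi=\id+u$ dilates the kernel of $AD^{-1}$ by the factor $\lambda=1+Qu$. A Fourier series in $\lambda$ then separates $u$ from the symbol.

\begin{prop}\label{prop:series}
Let $1/2<r<q$ and $A=\op{a}$ with $a\in\Sym{r}$. Then $\varphi\mapsto A_{\varphi}$ is smooth from $\Dq$ to $\LL(H^{q},H^{q-r})$.
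\end{prop}

\begin{proof}
It suffices to work on the open set where $1/L<\varphi_{x}<L$, for an arbitrary $L>1$. Choose $\chi\in C_{c}^{\infty}((0,2L))$ equal to $1$ on $[1/L,L]$. For $t\in\Gamma:=(\pi/L)\ZZ$, let
\begin{equation*}
  b_{t}(\xi):=\frac{1}{2L}\int_{0}^{2L}\chi(\lambda)\,\frac{a(\xi/\lambda)}{i\xi}\,e^{-it(\lambda-1)}\,d\lambda .
\end{equation*}
By~\eqref{eq:symbol}, every $\lambda$-derivative of $a(\xi/\lambda)$ is $O(\abs{\xi}^{r})$ on the support of $\chi$. Integrating by parts, we get
\begin{equation}\label{eq:decay}
  \abs{b_{t}(\xi)}\le C_{N}\jb{t}^{-N}\abs{\xi}^{r-1}\qquad\text{for every }N .
\end{equation}
We claim that, for $\varphi=\id+u$ in our open set,
\begin{equation}\label{eq:series}
  A_{\varphi}=A+\sum_{t\in\Gamma}T_{b_{t}}\big(E_{t}(u)\big)\,D .
\end{equation}
This implies the proposition. Indeed, by Lemmas~\ref{lem:exp} and~\ref{lem:T}, each term is a smooth function of $u$ with values in $\LL(H^{q},H^{q-r})$, and its $n$-th derivative is $O(\jb{t}^{m+n-N})$ for every $N$, uniformly on bounded sets. So the series and all its differentiated series converge uniformly on bounded sets. It remains to check~\eqref{eq:series} on a given $v\in H^{q}$.

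(a) Suppose first that $a$ has compact support. Let $K$ be the Schwartz function whose Fourier transform is $a(\xi)/(i\xi)$. Then $Af(x)=\int_{\RR}K(x-y)f'(y)\,dy$ for $f\in C^{1}(\Circle)$. Taking $f=v\circ\varphi^{-1}$, evaluating at $\varphi(x)$ and substituting $y=\varphi(x-z)$, we find
\begin{equation}\label{eq:dilation}
  A_{\varphi}v\,(x)=\int_{\RR}K\big((1+Qu(x,z))\,z\big)\,v_{x}(x-z)\,dz .
\end{equation}
Now expand in a Fourier series on $0\le\lambda\le2L$:
\begin{equation*}
  \chi(\lambda)K(\lambda z)=\sum_{t\in\Gamma}K_{t}(z)\,e^{it(\lambda-1)} .
\end{equation*}
The left side is a smooth periodic function of $\lambda$ with values in $L^{1}(\RR)$, so $\sum_{t}\norm{K_{t}}_{L^{1}}<\infty$. The Fourier transform of $z\mapsto K(\lambda z)$ is $a(\xi/\lambda)/(i\xi)$, so that of $K_{t}$ is $b_{t}$. Being an average of $\varphi_{x}$, the number $1+Qu(x,z)$ lies in $[1/L,L]$, where $\chi=1$. We evaluate the expansion at $\lambda=1+Qu(x,z)$ and at $\lambda=1$, and subtract:
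\begin{equation*}
  K\big((1+Qu(x,z))\,z\big)=K(z)+\sum_{t\in\Gamma}K_{t}(z)\,E_{t}(u)(x,z).
\end{equation*}
Inserting this into~\eqref{eq:dilation} and using~\eqref{eq:T-kernel}, we obtain~\eqref{eq:series}.

(b) In general, apply (a) to $a^{\eps}(\xi):=\psi(\eps\xi)a(\xi)$, where $\psi\in C_{c}^{\infty}(\RR)$ equals $1$ near $0$, and let $\eps\to0$. We have $\op{a^{\eps}}f\to Af$ in $L^{2}$ for each $f\in H^{q}$, and $R_{\varphi}$ is bounded on $L^{2}$. Hence $\op{a^{\eps}}_{\varphi}v-\op{a^{\eps}}v\to A_{\varphi}v-Av$ in $L^{2}$. On the other hand, the $a^{\eps}$ satisfy~\eqref{eq:symbol} uniformly in $\eps$. So the corresponding $b_{t}^{\eps}$ satisfy~\eqref{eq:decay} uniformly, and they tend to $b_{t}$ pointwise. The proof of Lemma~\ref{lem:T} involves only absolute values. Together with Lemma~\ref{lem:exp}, it therefore justifies dominated convergence, in $(t,k,\eta)$, in each Fourier coefficient of $\sum_{t}T_{b_{t}^{\eps}}(E_{t}(u))v_{x}$. This proves~\eqref{eq:series}.
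\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Conjugation fixes the identity operator, so by Lemma~\ref{lem:symbol} we may assume that $a\in\Sym{r}$. If $r<q$, Proposition~\ref{prop:series} applies. If $r=q$, write $A=DB$, where $B$ has the symbol $a(\xi)/(i\xi)\in\Sym{q-1}$. Since $1/2<q-1<q$, the proposition shows that $\varphi\mapsto B_{\varphi}$ is smooth with values in $\LL(H^{q},H^{1})$. The map $\varphi\mapsto1/\varphi_{x}$ is smooth with values in $C^{0}(\Circle)$. Thus $A_{\varphi}=(1/\varphi_{x})DB_{\varphi}$ is smooth with values in $\LL(H^{q},L^{2})$.
\end{proof}

\begin{rem}
The proof explains the form of the hypothesis~\eqref{eq:hypothesis}. By induction on $n\ge1$, we have, for $\xi\ne0$ and $\lambda>0$,
\begin{equation*}
  \frac{\partial^{n}}{\partial\lambda^{n}}\,\frac{a(\xi/\lambda)}{\xi}=(-1)^{n}\lambda^{-n-1}f_{n}^{(n)}(\xi/\lambda).
\end{equation*}
So~\eqref{eq:hypothesis} says that all the $\lambda$-derivatives of the dilated kernel $K(\lambda z)$ have symbols of order $r-1$.
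\end{rem}

\section{Multipliers of order less than one}
\label{sec:low-order}

Proposition~\ref{prop:series} already reaches below the order $1$. One more factorization gives all the non-negative orders.

\begin{cor}
Theorem~\ref{thm:main} remains true for $0\le r<1$.
\end{cor}

\begin{proof}
As before, we may assume that $a\in\Sym{r}$. For $r>1/2$, apply Proposition~\ref{prop:series}. For $r\le1/2$, the operator $B:=(I+D)A$ has its symbol in $\Sym{r+1}$, and $1\le r+1<q$. So $\varphi\mapsto B_{\varphi}$ is smooth with values in $\LL(H^{q},H^{q-r-1})$. The operator
\begin{equation*}
  P(\varphi):=R_{\varphi}(I+D)R_{\varphi}^{-1}=I+(1/\varphi_{x})D
\end{equation*}
is an isomorphism from $H^{q-r}$ onto $H^{q-r-1}$. It depends smoothly on $\varphi$, because inversion is smooth in the algebra $H^{q-1}$ and multiplication $H^{q-1}\times H^{s}\to H^{s}$ is bounded for $0\le s\le q-1$ \cite{IKT2013}. Hence $A_{\varphi}=P(\varphi)^{-1}B_{\varphi}$ is smooth.
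\end{proof}

\appendix

\section{Fourier multipliers}
\label{sec:multipliers}

This appendix contains the normalization of the symbol used above.

\begin{lem}\label{lem:symbol}
Let $r\ge0$, and let $a$ satisfy the assumptions made on the symbol in Theorem~\ref{thm:main}. Then $\op{a}=a(0)I+\op{\tilde a}$ for some $\tilde a\in\Sym{r}$.
\end{lem}

\begin{proof}
Since $f_{n}\in C^{n-1}$ for all $n$, the function $a$ is smooth away from $0$. There, Leibniz' rule gives
\begin{equation*}
  f_{n}^{(n)}(\xi)=\xi^{n-1}a^{(n)}(\xi)+\sum_{l=1}^{n-1}c_{n,l}\,\xi^{l-1}a^{(l)}(\xi),
\end{equation*}
with constants $c_{n,l}$. By induction, \eqref{eq:hypothesis} yields $\abs{\xi^{n-1}a^{(n)}(\xi)}\lesssim\jb{\xi}^{r-1}$ for all $n\ge1$. The bound on $a'$ and the bound $\abs{a(k)}\lesssim\jb{k}^{r}$ on $\ZZ$ also give $\abs{a(\xi)}\lesssim\jb{\xi}^{r}$ on $\RR$. Thus $a-a(0)$ satisfies~\eqref{eq:symbol} for $\abs{\xi}\ge1/2$. Take $\tilde a:=\theta\cdot(a-a(0))$, where $\theta$ is smooth, vanishes on $[-1/2,1/2]$ and equals $1$ outside $(-1,1)$. Then $\tilde a\in\Sym{r}$, and $\tilde a=a-a(0)$ on $\ZZ$.
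\end{proof}

\end{document}
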